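\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\mathbb P}}
\def\sO{{\mathcal O}}
\def\sA{{\mathcal A}}
\def\sS{{\mathcal S}}
\def\sI{{\mathcal I}}
\def\sU{{\mathcal U}}
\def\sJ{{\mathcal J}}
\def\sL{{\mathcal L}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Hilbert Functions That Force Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The general hyperplane section of an integral curve is a set of points in uniform position. For points in $\PP^2$ there is a strong converse: the Hilbert function of any set in uniform position is that of the general plane section of a smooth, arithmetically Cohen--Macaulay curve. The question of what happens in higher dimension goes back to Harris.

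We show that in $\PP^r$, for every $r\geq 3$, the converse fails at each step. Uniform position allows more Hilbert functions than sections of integral curves, these allow more than sections of smooth curves, and these allow more than sections of smooth arithmetically Cohen--Macaulay curves.

We also determine the projective spaces in which every Hilbert function of an integral curve is attained by a smooth curve, and we do the same for arithmetically Cohen--Macaulay and arithmetically Gorenstein curves.
\end{abstract}
\maketitle

\section*{Introduction}

A finite set $\Gamma\subset\PP^r$ is in \emph{uniform position} if any two subsets of the same size have the same Hilbert function. We work over an algebraically closed field $k$ of characteristic $0$. Our point sets and curves span the ambient space, and smooth curves are understood to be irreducible.

Let $\sU_r$ be the set of Hilbert functions of sets in uniform position in $\PP^r$. Let $\sI_r$, $\sS_r$ and $\sA_r$ be the sets of Hilbert functions of general hyperplane sections of curves in $\PP^{r+1}$ that are, respectively, integral, smooth, and smooth and arithmetically Cohen--Macaulay (ACM). Then $\sA_r\subseteq\sS_r\subseteq\sI_r\subseteq\sU_r$, and the four sets are known to be equal for $r=2$. Our main result, Theorem~\ref{main}, is that
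$$
\sA_r\subsetneq\sS_r\subsetneq\sI_r\subsetneq\sU_r\qquad\text{for every } r\geq 3 .
$$
For instance, there are $167$ points in uniform position in $\PP^3$ whose Hilbert function does not occur for the general hyperplane section of any integral curve.

The proof rests on Hilbert functions that belong to integral curves, but only to singular ones. The low-degree equations and syzygies of such a curve single out a point on it, and this point is always singular. We call these Hilbert functions \emph{pinched} (Definition~\ref{pinched}). A large set in uniform position whose Hilbert function starts like a pinched one lies on a singular curve $D$. By choosing the way the Hilbert function ends, we can force the set to be a hypersurface section of $D$, which excludes smooth curves. We can also force it to contain a singular point of $D$, which excludes all integral curves.

The same examples give sharp answers for Hilbert functions of curves (Theorem~\ref{thresholds}). Every Hilbert function of an integral curve in $\PP^n$ is that of a smooth curve if and only if $n\leq 2$. The corresponding statement for ACM curves holds if and only if $n\leq 3$, and for arithmetically Gorenstein curves if and only if $n\leq 4$. A small example is $(1,3,5,4,3)$, which is the $h$-vector of a Cohen--Macaulay domain, but of no normal Cohen--Macaulay domain.

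\subsection*{Background and history}
Castelnuovo bounded the genus of a curve by estimating the Hilbert function of its hyperplane section. Harris \cite{Ha80,Ha82} isolated uniform position as the property behind such estimates, which raises the question of how much information is lost in passing from curves to points. He showed that the $h$-vector of a set in uniform position in $\PP^2$ is of decreasing type. By work of Gruson and Peskine \cite{GP} and of Maggioni and Ragusa \cite{MR}, each such $h$-vector belongs to a smooth ACM curve in $\PP^3$. Thus $\sA_2=\sU_2$. See Migliore and Nagel \cite{MN} for the comparison of integral curves, smooth curves and uniform position in the form used here.

For arithmetically Gorenstein curves in $\PP^4$, integral and smooth curves again have the same Hilbert functions. This is due to Herzog, Trung and Valla \cite{HTV} and De Negri and Valla \cite{DV}; see \cite[Theorem 2.6]{Har}.

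In the other direction, it has long been known that in projective spaces of large dimension the extremal curves of Castelnuovo--Halphen theory may lie on cones and be singular; see \cite{Ha82,Ci,CCD}. Our examples use nonnormal surfaces instead, and they begin in the first dimension not covered by the positive results.

\subsection*{Notation}
We write $S$ for the homogeneous coordinate ring of the ambient space. For a subscheme $Z$ we write $I_Z$, $R_Z=S/I_Z$ and $H_Z$ for its ideal, coordinate ring and Hilbert function, and $\Delta H(j)=H(j)-H(j-1)$. The \emph{$h$-vector} of a finite set $\Gamma$ is $\Delta H_\Gamma$. The Hilbert series of a graded module $M$ is $\HS(M)$, and the \emph{numerator} of a curve $D$ is the polynomial $(1-t)^2\HS(R_D)$.

For a sheaf $\mathcal F$ we put $H^i_*(\mathcal F)=\bigoplus_jH^i(\mathcal F(j))$. If $D$ is an integral curve with dualizing sheaf $\omega_D$, then $W_D=H^0_*(\omega_D)$ is the canonical module of $R_D$. It is the graded dual of $H^1_*(\sO_D)$.

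\section{Uniform position, persistence and lifting}

This section collects known results in the forms in which we use them.

\subsection{Uniform position}
By Harris \cite{Ha80}, monodromy acts as the full symmetric group on the general hyperplane section of an integral curve. By Gruson, Lazarsfeld and Peskine \cite{GLP}, the ideal of an integral curve $D\subset\PP^r$ of degree $e$ is $(e-r+2)$-regular. In particular, for $j\geq e-1$ we have $(R_D)_j=H^0(\sO_D(j))$, and this space has dimension $ej+1-p_a(D)$.

\begin{proposition}[Bigatti--Geramita--Migliore]\label{BGM}
Let $D_0\subset\PP^r$ be an integral curve of degree $e$. Let $\Gamma\subset\PP^r$ be in uniform position, with $H_\Gamma(j)=H_{D_0}(j)$ for $j\leq e+1$. Then the forms of degree $\leq e$ in $I_\Gamma$ generate the ideal of an integral curve $D$, and $H_D=H_{D_0}$.
\end{proposition}

\begin{proof}
According to \cite[Theorem 4.7]{BGM}, if $\Gamma$ is in uniform position and $\Delta H_\Gamma(j)=\Delta H_\Gamma(j+1)=e$ for some $j\geq e>0$, then $(I_\Gamma)_{\leq j}$ generates the ideal of an integral curve of degree $e$. Take $j=e$. The functions $H_D$ and $H_{D_0}$ agree up to degree $e$, and from there on both are linear of slope $e$.
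\end{proof}

\subsection{Persistence}
The next statement plays the same role for prime ideals.

\begin{proposition}\label{persistence}
Let $H$ be the Hilbert function of a graded quotient of $S$. There is an integer $m_0$ such that every homogeneous prime $I$ with $H_{S/I}(j)=H(j)$ for $j<m_0$ contains a homogeneous prime $J$ with $H_{S/J}=H$.
\end{proposition}

\begin{proof}
Choose $j_0$ such that the growth of $H$ is maximal, in the sense of Macaulay, from degree $j_0$ on. Let $J$ be generated by $I_{\leq j_0}$. If $m_0>j_0+1$, then Macaulay's bound and Gotzmann's persistence theorem \cite[\S\S4.2--4.3]{BH} give $H_{S/J}=H$. Hence $J$ and $I$ agree in degrees $<m_0$.

By \cite[Theorem 2.10]{DS} there is an $N$, depending only on $S$ and $j_0$, such that the primality of an ideal generated in degrees $\leq j_0$ can be tested on products of two polynomials of degree $\leq N$. If also $m_0>N$, then $J$ is prime.
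\end{proof}

\subsection{Lifting from a hyperplane}
The following is a special case of the lifting theorem of Chiantini and Ciliberto \cite{CC}. We include a proof by their method of foci.

\begin{proposition}\label{lifting}
Let $C\subset\PP^{r+1}$ be an integral curve whose general hyperplane section satisfies the hypothesis of Proposition~\ref{BGM}. If $\deg C>er(e-1)+2e^2$, then the resulting curves $D$ are the general hyperplane sections of an integral surface $X\supset C$.
\end{proposition}

\begin{proof}
Over a small open set $U$ of the dual space, the forms of degree $e$ vanishing on the section $\Gamma_u$ make up a vector bundle. They define an integral family $\mathcal D\subset\PP^{r+1}\times U$ with fibers $D_u$. Fix a general $u$. Choose local sections $f_1,\dots,f_r$ of the bundle whose differentials on $\PP^{r+1}$ are independent at a general point of $D_u$. They are then independent at all but at most $er(e-1)$ points of $D_u$. At a point $x$ where they are independent, the $f_i$ define $\mathcal D$ locally, and the projection $\mathcal D\to\PP^{r+1}$ has rank
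$$
1+\operatorname{rank}\bigl(\partial f_i/\partial u_j\bigr)(x,u).
$$
If $x\in\Gamma_u$, then $f_i(x,u')=0$ for all nearby hyperplanes $u'$ through $x$, so the matrix has rank $\leq1$ at $x$. Its $2\times2$ minors are forms of degree $2e$, so by B\'ezout's theorem they vanish on $D_u$.

Thus the closure $X$ of the image of $\mathcal D$ is irreducible of dimension $\leq2$. It contains both $C$ and $D_u$, so it is a surface. Its general hyperplane section is integral and contains $D_u$, hence equals $D_u$.
\end{proof}

To lift sections we use the Socle Lemma \cite[Corollary 3.11]{HU}, which generalizes arguments of Laudal and Strano.

\begin{proposition}[Huneke--Ulrich]\label{socle}
Let $M$ be a finitely generated graded $S$-module and $\lambda$ a general linear form. If the kernel of $\lambda\colon M(-1)\to M$ is nonzero in degree $j$, then the cokernel has a nonzero socle element of degree $<j$.
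\end{proposition}

\section{Pinched Hilbert functions and singular curves}

\begin{definition}\label{pinched}
An integral curve $D\subset\PP^r$ is \emph{pinched} if it satisfies the following conditions.
\begin{enumerate}
\item $h^0(\sO_D(1))=r+1$.
\item $D$ has a singular point $P$ such that the global sections of $\omega_D(-1)$ generate this sheaf on $D\setminus\{P\}$.
\item The $S$-module $W_D$ is generated in degrees $\leq0$.
\end{enumerate}
The Hilbert function of an integral curve is \emph{pinched} if every integral curve with this Hilbert function is pinched.
\end{definition}

Our examples come from curves with one node on projected scrolls.

\begin{example}\label{models}
Let $r\geq3$ and write $r=\alpha+\beta$ with $1\leq\alpha\leq\beta\leq\alpha+1$. Let $X'\subset\PP^{r+1}$ be the smooth rational normal scroll of degree $r$ whose coordinates are the monomials in
$$
a\cdot k[\sigma,\tau]_\alpha\ \oplus\ b\cdot k[\sigma,\tau]_\beta .
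$$
Its coordinate ring $R'$ is Cohen--Macaulay, with $\HS(R')=(1+(r-1)t)/(1-t)^3$. If $L$ is the hyperplane class and $\Phi$ the class of a ruling, then $K_{X'}=-2L+(r-2)\Phi$. We define a projection $\pi\colon X'\to\PP^r$ that identifies two points $p_1,p_2$ on different rulings.

For $r=3$ let $\pi$ be given by $(x,y,z,w)=(a\sigma,a\tau,b\tau^2,b\sigma^2)$. Its image is the cubic $x^2z=y^2w$, and it is an embedding away from the conic $a=0$. Let $p_1,p_2$ be the points of this conic with $\sigma=\pm\tau$.

For $r\geq4$ let $\pi$ be given by
$$
a\tau\cdot k[\sigma,\tau]_{\alpha-1},\qquad b\sigma\cdot k[\sigma,\tau]_{\beta-1},\qquad a\sigma^\alpha+b\tau^\beta ,
$$
and let $p_1=\{b=\tau=0\}$ and $p_2=\{a=\sigma=0\}$. Since $\alpha,\beta\geq2$, away from these points $(\sigma:\tau)$ is a ratio of coordinates, and $\pi$ is an embedding there. At $p_1$ the coordinates $a\tau\sigma^{\alpha-1}$ and $b\sigma^\beta$ are local parameters. At $p_2$ the coordinates $a\tau^\alpha$ and $b\sigma\tau^{\beta-1}$ are local parameters. In each case the other monomial coordinates vanish to order at least $2$. Thus the two branches of $\pi(X')$ are smooth and transversal.

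For $\mu\geq4$ let $D'$ be a general member of $|\mu L|$ through $p_1$ and $p_2$, and put $D_{r,\mu}=\pi(D')$. The curve $D'\subset\PP^{r+1}$ is smooth and ACM of degree $r\mu$, and
\begin{equation}\label{adjunction}
\omega_{D'}=\sO_{D'}\bigl((\mu-2)L+(r-2)\Phi\bigr).
\end{equation}
When $r=3$ we always take $\mu=4$.
\end{example}

\begin{proposition}\label{numerators}
The curve $D_{r,\mu}$ has one node and no other singularity, and $D'$ is its normalization.
\begin{enumerate}
\item $D_{3,4}$ has degree $12$, arithmetic genus $16$ and numerator
$$1+2t+3t^2+3t^3+3t^4+t^5-t^7.$$
\item For $r\geq4$ the curve $D_{r,\mu}$ is ACM, with numerator
$$
h_{r,\mu}(t)=1+(r-1)t+(r+1)t^2+r(t^3+\dots+t^{\mu-1})+(r-1)t^\mu .
$$
The general hyperplane section of any integral curve of degree $r\mu$ on $\pi(X')$ has $h$-vector $h_{r,\mu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R\subset R'$ be the coordinate ring of the cubic. We have $R'=R+R\,b\sigma\tau$ and $\mathfrak c:=(x,y)R=(x,y)R'$. Moreover
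$$
R/\mathfrak c=k[\sigma^2,\tau^2]\subset R'/\mathfrak c=k[\sigma^2,\sigma\tau,\tau^2],\qquad \HS(\mathfrak c)=\frac{2t+t^2}{(1-t)^3}.
$$
The equation $f\in R'_4$ of $D'$ reduces modulo $\mathfrak c$ to $(\sigma^2-\tau^2)g$, where $g$ is a general sextic. So $g$ is prime to $g^*=g(\sigma,-\tau)$. Hence, for $c\in R'$, the product $fc$ lies in $R$ if and only if the class of $c$ lies in $g^*k[\sigma^2,\tau^2]$. The ideal $fR'\cap R$ of $D_{3,4}$ therefore has Hilbert series $t^4\HS(\mathfrak c)+t^7/(1-t)^2$. This gives the numerator, the degree and the genus. By \eqref{adjunction} the curve $D'$ has genus $15$. So the identification of $p_1$ with $p_2$ is a node, and it is the only singularity.

(2) The statement about the node follows from the description of $\pi$. A general hyperplane section of $\pi(X')$ is a smooth rational curve of degree $r$ in $\PP^{r-1}$, and is $3$-regular by \cite{GLP}. So a set $\Gamma$ of $r\mu$ points on it has
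$$
H_\Gamma(1)=r,\qquad H_\Gamma(j)=\min(r\mu,\,rj+1)\quad\text{for }j\geq2 .
$$
Its $h$-vector is $h_{r,\mu}$.

Now let $\Gamma$ be the general hyperplane section of $D=D_{r,\mu}$. The general section of the ACM curve $D'$ has the same Hilbert function, except that its value at $1$ is $r+1$. Hence
$$
\sum_{j\geq1}\bigl(r\mu-H_\Gamma(j)\bigr)=p_a(D')+1=p_a(D)=\sum_{j\geq1}\bigl(r\mu-\Delta H_D(j)\bigr).
$$
Since $\Delta H_D\geq H_\Gamma$, the two functions are equal. Thus $R_\Gamma$ is the quotient of $R_D$ by a linear form, and $D$ is ACM.
\end{proof}

In the next proof some entries of a syzygy matrix must vanish on a line, because there they form a relation of too low a degree on a regular sequence. Eisenbud and Schreyer \cite{ES} use a degree argument of this kind to force singularities in deformations of monomial curves.

\begin{theorem}\label{space curve}
The Hilbert function of $D_{3,4}$ is pinched.
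\end{theorem}

\begin{proof}
Let $D\subset\PP^3$ be an integral curve with this Hilbert function. It lies on no quadric and on a unique cubic $F$, which is irreducible. Put $R=S/(F)$. The ideal $I_DR$ vanishes in degrees $\leq4$, has a basis $G_1,G_2$ in degree $5$, and has dimension $7$ in degree $6$.

\smallskip
\noindent\emph{A distinguished line.}
By these dimensions there is a relation $\lambda_1G_2=\lambda_2G_1$ in $R$ with linear coefficients. The $\lambda_i$ are independent, since $R$ is a domain. If $F\notin(\lambda_1,\lambda_2)$, then $\lambda_1,\lambda_2$ is a regular sequence on $R$, and $G_1/\lambda_1$ is a nonzero quartic in the prime ideal $I_DR$. This is impossible, so $R/(\lambda_1,\lambda_2)$ is a polynomial ring in two variables. Therefore
$$
(G_1,G_2)R\cong(\lambda_1,\lambda_2)R(-4)
$$
has depth $3$ and Hilbert series $t^4(2t+t^2)/(1-t)^3$.

It follows that $B=S/(F,G_1,G_2)$ is the coordinate ring of an ACM curve $E\supset D$ with numerator $1+2t+3t^2+3t^3+3t^4+t^5$. This curve has degree $13$ and arithmetic genus $22$. So $E$ is the reduced union of $D$ and a line $\ell$, and $D\cap\ell$ has length $22-16+1=7$.

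\smallskip
\noindent\emph{The canonical module.}
The Hilbert series shows that the Hilbert--Burch resolution of $B$ is
$$
0\to S(-7)\oplus S(-6)\to S(-5)^2\oplus S(-3)\to S .
$$
Thus $\omega_B=\Ext^2(B,S(-4))$ has generators $e_1,e_2$ of degrees $-3,-2$. It has one relation of degree $1$ and two relations
\begin{equation}\label{relations}
q_1e_1+u_1e_2=0,\qquad q_2e_1+u_2e_2=0
\end{equation}
of degree $-1$. Here the $u_i$ are linear, the $q_i$ are quadratic, and $F=u_1q_2-u_2q_1$ up to a scalar. Since $F$ is irreducible, $u_1$ and $u_2$ are independent.

The module $W_D=\Hom_B(R_D,\omega_B)$ is the annihilator of $I_D$ in $\omega_B$. As $B$ is reduced and $\omega_B$ is torsion-free, $N=\omega_B/W_D$ is a torsion-free $R_\ell$-module. Its Hilbert polynomial is $(13j+21)-(12j+15)=j+6$. Hence $N$ is a submodule of finite colength in $R_\ell(5)$, and $e_1,e_2$ map to coprime binary forms of degrees $2$ and $3$.

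The relations on these two forms are generated by the Koszul relation, which has degree $0$ in the grading of $N$. The relations \eqref{relations} have degree $-1$, so their coefficients vanish on $\ell$:
$$
I_\ell=(u_1,u_2),\qquad q_1,q_2\in I_\ell .
$$
Furthermore $W_D$ is generated by $I_\ell e_1$, $I_\ell e_2$ and a lift of the Koszul relation. This proves condition (3). We also find
$$
h^0(\omega_D(-1))=\dim(\omega_B)_{-1}-\dim N_{-1}=(10+4-2)-(3+2)=7 .
$$
By Riemann--Roch, $h^0(\sO_D(1))=12+1-16+7=4$, which is condition (1).

\smallskip
\noindent\emph{The singular point.}
Let $\sJ\subset\sO_D$ be the ideal sheaf of $D\cap\ell$. Multiplication by $e_1$ gives a nonzero map $I_\ell R_D(3)\to W_D$, hence an inclusion $\sJ(3)\subset\omega_D$. The Euler characteristics are $36-15-7=14$ and $15$, so the quotient has length $1$.

The rational section $\theta=q_1/u_1=q_2/u_2$ of $\sO_D(1)$ satisfies $\theta\sJ\subset\sJ(1)$. If it were regular, it would be a linear form by (1). Since $D$ lies on no quadric, we would have $q_i=\theta u_i$ in $S$, and so $F=0$. Thus $\theta$ fails to be regular at some point $P$, and $\operatorname{End}(\sJ_P)\neq\sO_{D,P}$.

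Consequently $\sJ_P$ is neither free nor isomorphic to $\omega_{D,P}$. So $P$ is singular, and it is the support of $\omega_D/\sJ(3)$. Away from $P$ the sheaf $\omega_D(-1)$ equals its globally generated subsheaf $\sJ(2)$. This proves condition (2).
\end{proof}

\begin{theorem}\label{acm}
Let $r\geq4$. The Hilbert function of $D_{r,\mu}$ is pinched for $\mu\gg0$, and also for $r=\mu=4$.
\end{theorem}

\begin{proof}
Let $H$ be the Hilbert function of $\pi(X')$. It agrees with that of $D_{r,\mu}$ in degrees $<\mu$, for every $\mu$. So Proposition~\ref{numerators} gives
\begin{equation}\label{series}
\sum_jH(j)t^j=\HS(R')-\frac t{1-t},\qquad
\frac{h_{r,\mu}(t)}{(1-t)^2}=\sum_jH(j)t^j-t^\mu\HS(R').
\end{equation}
Let $D$ be an integral curve with numerator $h_{r,\mu}$. For $\mu\gg0$, Proposition~\ref{persistence} shows that $D$ lies on an integral surface $X$ with $H_X=H$. We first show that this makes $D$ pinched, and then produce $X$ when $r=\mu=4$.

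\smallskip
\noindent\emph{The normalization of $X$.}
Let $\Lambda$ be the section of $X$ by a general linear form $\lambda$. It is integral with Hilbert polynomial $rj+1$, so it is smooth and rational. Thus $X$ has isolated singularities, and $\Lambda$ may be viewed as a divisor on the normalization $Y$ of $X$.

Mumford's vanishing theorem for normal surfaces \cite{Mu} gives $H^1(\sO_Y(j))=0$ for $j<0$. Since $H^1(\sO_\Lambda(j))=0$ for $j\geq0$, the vanishing holds for all $j$. Hence $T=H^0_*(\sO_Y)$ satisfies $T/\lambda T=H^0_*(\sO_\Lambda)$, the coordinate ring of a rational normal curve. So $T$ is Cohen--Macaulay, $\HS(T)=\HS(R')$, and $\omega_T$ is generated over $T$ in degree $2$.

The curve $\Lambda$ is $3$-regular, so $H_\Lambda=\Delta H$. Therefore $R_X/\lambda R_X=R_\Lambda$, which injects into $T/\lambda T$. It follows that $\lambda$ is a nonzerodivisor on $Q=T/R_X$. By \eqref{series}, $Q$ has dimension $1$ in each positive degree. Hence $Q\cong R_P(-1)$ for a point $P$, and $T$ is generated as an $S$-module in degrees $0$ and $1$.

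\smallskip
\noindent\emph{The curve $D$.}
Choose a nonzero $f\in I_DR_X$ of degree $\mu$. The ring $T/fT$ is Cohen--Macaulay and defines a curve $\widetilde D$ of degree $r\mu=\deg D$, whose image contains $D$. So $\widetilde D$ is integral and birational to $D$, and $I_DR_X=fT\cap R_X$. By \eqref{series} this ideal has the same Hilbert series as $fT$, so it equals $fT$. We obtain an exact sequence
$$
0\to R_D\to T/fT\to R_P(-1)\to0 .
$$
Thus $R_D$ has depth $2$, which gives condition (1). The finite birational map $\widetilde D\to D$ is not an isomorphism over $P$, so $P$ is singular. Dualizing gives
$$
0\to(\omega_T/f\omega_T)(\mu)\to W_D\to R_P\to0 .
$$
The left-hand module is generated over $S$ in degrees $\leq3-\mu\leq-1$. The right-hand module is generated in degree $0$ and supported at $P$. Conditions (2) and (3) follow.

\smallskip
\noindent\emph{The case $r=\mu=4$.}
Here $D$ has degree $16$. It lies on a unique quadric, which is irreducible, and on three cubics that are independent modulo the quadric. Suppose that these forms vanish on no integral surface containing $D$.

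The general hyperplane section $\Gamma$ of $D$ lies in the smooth locus of an irreducible quadric surface. On this surface two general cubics of the system cut divisors $Z+M_1$ and $Z+M_2$, where $M_1\cap M_2$ is finite and contains $\Gamma$. So $16\leq M_1\cdot M_2\leq(6-\deg Z)^2/2$, and $Z=0$. Then $\Gamma$ has colength $2$ in a complete intersection of type $(2,3,3)$. The residual scheme imposes independent conditions on linear forms, so the Cayley--Bacharach theorem \cite{DGO} gives $H_\Gamma(3)=14$. This contradicts $H_\Gamma(3)\leq\Delta H_D(3)=13$.

Thus $D$ lies on an integral surface $X$ with $H_X(j)=H_D(j)$ for $j\leq3$. Its general section $\Lambda\subset\PP^3$ has $H_\Lambda(3)\leq13$. By Castelnuovo's estimate, an integral space curve of degree $\geq5$ imposes at least $1+3+5+5=14$ conditions on cubics. So $\deg\Lambda\leq4$. If $\Lambda$ were a twisted cubic or a complete intersection, then $H^1_*$ of its ideal sheaf would vanish, hence so would that of $X$, and two quadrics would lift to $X$. Therefore $\Lambda$ is a smooth rational quartic.

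Now $\Delta H_X$ and $H_\Lambda$ agree in degrees $\leq3$, and $I_\Lambda$ is generated in these degrees. Hence $R_X/\lambda R_X=R_\Lambda$ and $H_X=H$.
\end{proof}

\begin{example}\label{13543}
The sequence $(1,3,5,4,3)$ is the $h$-vector of the Cohen--Macaulay domain $R_{D_{4,4}}$. It is not the $h$-vector of a normal standard graded Cohen--Macaulay domain of any dimension. Indeed, a general linear section would give a smooth curve with the Hilbert function of $D_{4,4}$.
\end{example}

\section{Hyperplane sections}

\begin{theorem}\label{main}
For every $r\geq3$ we have $\sA_r\subsetneq\sS_r\subsetneq\sI_r\subsetneq\sU_r$.
\end{theorem}

We treat the three inclusions in order.

\begin{proposition}\label{first}
If $r\geq3$ and the Hilbert function of $D_{r+1,\mu}$ is pinched, then the function with $h$-vector $h_{r+1,\mu}$ lies in $\sS_r\setminus\sA_r$.
\end{proposition}

\begin{proof}
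On the scroll of degree $r+1$, a general member of $|\mu L|$ misses $p_1$ and $p_2$. Its image in $\PP^{r+1}$ is smooth, and by Proposition~\ref{numerators} its general hyperplane section has the given $h$-vector. An integral ACM curve with such a section has the Hilbert function of $D_{r+1,\mu}$, so it is singular.
\end{proof}

For the rest of this section fix $r\geq3$ and a curve $D_0=D_{r,\mu}$ whose Hilbert function is pinched. Let $e=r\mu$ be its degree and $D'\subset\PP^{r+1}$ its normalization.

\begin{proposition}\label{second}
Let $A=H^0_*(\sO_{D_0})$. For $m\gg0$ the function with generating series
$$\HS(R_{D_0})-t^m\HS(A)$$
is the Hilbert function of the general hyperplane section of an integral ACM curve, and it does not lie in $\sS_r$.
\end{proposition}

\begin{proof}
\emph{Existence.} Choose $F_0\in A_m$ and $F_1\in A_{m-1}$ without common zeros on $D_0$. Let $w$ be a new variable and put $F=F_0+wF_1$. Since $A$ and $R_{D_0}$ agree in degrees $\geq m-1$, the module $FA[w]$ is an ideal of $R_{D_0}[w]$. The ideal has depth $3$ and the ring has depth $\geq2$, so the quotient defines an ACM curve $C$ on the cone over $D_0$.

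Away from the vertex, $C$ is the divisor $F=0$, which is isomorphic to the open set $F_1\neq0$ of $D_0$. Hence $C$ is integral. Its general hyperplane section has Hilbert series $(1-t)\HS(R_C)$, which is the given series.

\smallskip
\emph{Nonexistence.} Let $C$ be a smooth curve whose general hyperplane section $\Gamma$ has this Hilbert function. Its degree is $me$. By Propositions~\ref{BGM} and~\ref{lifting}, $C$ lies on an integral surface $X$ whose general hyperplane section $D$ has $H_D=H_{D_0}$. So $D$ is pinched.

Some form of degree $m$ vanishes on $\Gamma$ but not on $D$, and by degrees it cuts out exactly $\Gamma$. Thus $\Gamma$ lies in the smooth locus of $D$, and $\sO_D(\Gamma)\cong\sO_D(m)$.

Remove from $X$ the finitely many points where $X$ is not Cohen--Macaulay, and the finitely many singular points of $X$ that lie on $C$. Let $\iota\colon U\to X$ be the inclusion of the complement. The sheaves
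$$
\mathcal B=\iota_*\sO_U,\qquad \sL=\iota_*\bigl(\sO_U(m)(-C)\bigr)\subset\mathcal B(m)
$$
are coherent and have depth $2$ at every closed point of $X$. So $M=H^1_*(\sL)$ has finite length. A general linear form gives an exact sequence $0\to\sL(-1)\to\sL\to\sO_D\to0$, and thus
$$
H^0_*(\sL)\to H^0_*(\sO_D)\to M(-1)\to M\to H^1_*(\sO_D).
$$
Suppose that $H^0(\sL)=0$. Then the kernel of $M(-1)\to M$ is nonzero in degree $0$. By Proposition~\ref{socle}, $H^1_*(\sO_D)$ has a nonzero socle element of negative degree. Dually, $W_D$ has a minimal generator of positive degree. This contradicts Definition~\ref{pinched}(3).

So $\sL$ has a nonzero section. It defines an ample Cartier divisor $Z$ of degree $me$ on the Cohen--Macaulay surface $X^+=\Spec\mathcal B$, which is finite over $X$ and contains $U$. Since $Z$ contains $C\cap U$ and $\deg C=me$, the curve $Z$ is integral, and it is finite and birational over $C$. As $C$ is smooth, $Z\cong C$. Hence $X^+$ is smooth along the ample divisor $Z$, and so it has only isolated singularities. Then $D$ is smooth, a contradiction.
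\end{proof}

\begin{proposition}\label{third}
For $m\geq e+2$ the function with generating series
$$\HS(R_{D_0})-t^m\HS(R_{D'})$$
lies in $\sU_r\setminus\sI_r$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $P_0=\pi(p_1)=\pi(p_2)$ be the node of $D_0$. The line bundle $\sO_{D'}(mL-p_1-p_2)$ is very ample, since its degree exceeds twice the genus of $D'$. A general section of it is the restriction of a form $F$ of degree $m$ vanishing at $P_0$. On $D'$ this form has simple zeros at $p_1$, at $p_2$, and at a set $\Gamma'$ of $me-2$ other points. Put
$$
\Gamma=\Gamma'\cup\{P_0\}\subset D_0 .
$$
The ideal sheaf of $\Gamma$ in $D_0$ is $F\cdot\pi_*\sO_{D'}(-m)$. Since $D'$ is ACM, $I_\Gamma/I_{D_0}=F\cdot R_{D'}$. Thus $\Gamma$ has the stated Hilbert function.

We check uniform position in each degree $j$. By \eqref{adjunction}, $\omega_{D'}(1-\mu)$ has negative degree. So for $j\geq m+\mu-1$ we have $H^1(\sO_{D'}(j-m))=0$, and all of $\Gamma$ imposes independent conditions on forms of degree $j$.

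Let $j\leq m+\mu-2$. We claim that a form $G$ of degree $j$ vanishing on $\Gamma'$ also vanishes at $P_0$. Multiplying by a power of a general linear form, we may assume that $j=m+\mu-2$. The points $p_1,p_2$ lie on different rulings and $r-2\geq1$. So by \eqref{adjunction} there is an $\eta\in H^0(\omega_{D'}(2-\mu))$ vanishing at $p_2$ but not at $p_1$. If $G(P_0)\neq0$, then the differential $\eta G/F$ has a simple pole at $p_1$ and no other pole. This contradicts the residue theorem, and proves the claim.

Put $\rho=H_\Gamma(j)$. By the claim, some $\rho$ points of $\Gamma'$ impose independent conditions in degree $j$. By the exchange lemma, so do some $\rho$ points of $\Gamma$ that include $P_0$. Now $\Gamma'$ is a general hyperplane section of an embedding of $D'$. As $F$ varies, monodromy acts on $\Gamma'$ as the full symmetric group, while $P_0$ stays fixed. So every set of $\rho$ points of $\Gamma$ imposes independent conditions in degree $j$. Hence $\Gamma$ is in uniform position.

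\smallskip
\emph{Nonexistence.} Now let $\Gamma$ be the general hyperplane section of an integral curve, and suppose that it has this Hilbert function. By Proposition~\ref{BGM}, $\Gamma$ determines an integral curve $D\supset\Gamma$ with $H_D=H_{D_0}$, and $D$ is pinched. The subset $\Gamma\cap\operatorname{Sing}D$ is invariant under monodromy. It has at most $p_a(D)<me-1=|\Gamma|$ points, so it is empty. Thus $\Gamma$ is a Cartier divisor on $D$.

The Hilbert function shows that $I_\Gamma/I_D$ has dimension $1$ in degree $m$ and dimension $r+2$ in degree $m+1$. A nonzero element $F$ of degree $m$ cuts a divisor $\Gamma+Q$ on $D$, where $Q$ is an effective Cartier divisor of degree $1$. That is, $Q$ is a smooth point. Division by $F$ gives
$$
h^0\bigl(\sO_D(1)(Q)\bigr)\geq r+2 .
$$
But $Q$ is not a base point of $\omega_D(-1)$, by Definition~\ref{pinched}(2). So Riemann--Roch and Definition~\ref{pinched}(1) give $h^0(\sO_D(1)(Q))=h^0(\sO_D(1))=r+1$, a contradiction.
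\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{space curve} and~\ref{acm}, for every $r\geq3$ some $D_{r,\mu}$ has a pinched Hilbert function. Now apply Propositions~\ref{first}, \ref{second} and~\ref{third}.
\end{proof}

\begin{example}
For $r=3$ the three propositions give the following $h$-vectors.
$$
\begin{array}{ll}
\sS_3\setminus\sA_3: & (1,3,5,4,3),\\[2pt]
\sI_3\setminus\sS_3: & (1,3,6,9,12,13,13,12,\dots,12,11,9,5,2),\\[2pt]
\sU_3\setminus\sI_3: & (1,3,6,9,12,13,13,12,\dots,12,11,8,5,2).
\end{array}
$$
In the last two the entry $11$ is in degree $m$. The second requires $m\gg0$. In the third we may take $m=14$, which gives $167$ points.
\end{example}

\section{Gorenstein examples}

Dividing a Cohen--Macaulay ring by a canonical ideal gives a Gorenstein ring \cite[Proposition 3.3.18]{BH}. Boij \cite{Bo} showed that Artinian Gorenstein algebras whose Hilbert function is constant over a long enough interval arise in this way. We use the analogous statement for curves.

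\begin{theorem}\label{gorenstein}
Let $r\geq4$, suppose that the Hilbert function of $D_{r,\mu}$ is pinched, and write $h=h_{r,\mu}$. For $m\gg0$ the polynomial
$$
\frac{h(t)-t^mh(1/t)}{1-t}
$$
is the numerator of an integral arithmetically Gorenstein curve in $\PP^{r+1}$, but of no smooth ACM curve.
\end{theorem}

\begin{proof}
\emph{Existence.} The ring $B=R_{D_{r,\mu}}[w]$ is a Cohen--Macaulay domain, and $\HS(\omega_B)=t^3h(1/t)/(1-t)^3$. The cone $\Proj B$ is Gorenstein away from its vertex, since $D_{r,\mu}$ is nodal. For $m\gg0$ the space $\Hom(\omega_B,B)_{m-3}$ embeds the complement of the vertex in a projective space. Let $\varphi$ be a general element of it. Then $B/\varphi(\omega_B)$ is a two-dimensional Gorenstein ring with the required Hilbert series. It is a domain by Bertini's theorem and unmixedness.

\smallskip
\emph{Nonexistence.} Let $C$ be a smooth ACM curve with this numerator. By Proposition~\ref{persistence}, $R_C=B/M$ for a graded domain $B=S/J$ with
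$$
\HS(B)=\frac{h(t)}{(1-t)^3},\qquad \HS(M)=\frac{t^mh(1/t)}{(1-t)^3}.
$$
Only finitely many Betti tables are possible for $B$, since its Hilbert function is fixed. As $M$ vanishes in degrees $<m-\mu$, the maps $\Tor_i^S(B,k)\to\Tor_i^S(R_C,k)$ are injective for $m\gg0$.

A Cohen--Macaulay graded domain with symmetric $h$-vector is Gorenstein \cite[Theorem 4.4]{St}. So the last nonzero module $\Tor_r^S(R_C,k)$ is concentrated in degree $m+r-1$. For $m\gg0$ it follows that $\Tor_r^S(B,k)=0$. Thus $B$ is Cohen--Macaulay, and $M$ is a maximal Cohen--Macaulay $B$-module. The torsion-free module $\Hom(M,\omega_B)$ has Hilbert series $t^{3-m}\HS(B)$, so it is freely generated by an element of degree $3-m$. Hence
$$
M\cong\omega_B(3-m).
$$

We claim that $Y=\Proj B$ is smooth at each point $x\in C$. Choose $c\in\sO_{Y,x}$ restricting to a local parameter on $C$. The maximal ideal $\mathfrak n$ of the one-dimensional ring $\sO=\sO_{Y,x}/(c)$ is the reduction modulo $c$ of the ideal of $C$. So it is a canonical module, and $\Hom(\mathfrak n,\mathfrak n)=\sO$. If $\sO$ were not regular, we would have $\Hom(\mathfrak n,\mathfrak n)=\Hom(\mathfrak n,\sO)\supsetneq\sO$. This proves the claim.

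A general hyperplane section of $Y$ is an integral curve with numerator $h$, so it is singular. Therefore $\operatorname{Sing}Y$ contains an integral curve $\Lambda$, which is disjoint from $C$. Near $\Lambda$ the ideal sheaf of $C$ is trivial, so $\omega_Y|_\Lambda\cong\sO_\Lambda(m-3)$.

On the other hand, let $n$ be the number of generators of $\omega_B$. A minimal presentation matrix of $\omega_B$ has rank $n-1$ on $\Lambda$. The maximal minors of $n-1$ relations that are independent on $\Lambda$ define a nonzero map $\omega_Y|_\Lambda\to\sO_\Lambda(\nu)$. Here $\nu$ is bounded in terms of the Betti table of $B$. So $m-3\leq\nu$, which is false for $m\gg0$.
\end{proof}

\begin{example}
Take $r=\mu=4$. If the string of $16$'s is long enough, then
$$(1,4,9,13,16,\dots,16,13,9,4,1)$$
is the $h$-vector of a Gorenstein domain of codimension $4$, but of no normal Cohen--Macaulay domain.
\end{example}

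\begin{theorem}\label{thresholds}
Let $n\geq2$.
\begin{enumerate}
\item Every Hilbert function of an integral curve in $\PP^n$ is that of a smooth curve if and only if $n=2$.
\item Every Hilbert function of an integral ACM curve in $\PP^n$ is that of a smooth ACM curve if and only if $n\leq3$.
\item Every Hilbert function of an integral arithmetically Gorenstein curve in $\PP^n$ is that of a smooth arithmetically Gorenstein curve if and only if $n\leq4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Plane curves, and arithmetically Gorenstein curves in $\PP^3$, are complete intersections, and a general complete intersection is smooth. The case of ACM curves in $\PP^3$ is proved in \cite{GP}. The case of arithmetically Gorenstein curves in $\PP^4$ is proved in \cite{HTV,DV}. See \cite[Theorems 1.2 and 2.6]{Har} for both statements. The counterexamples in all remaining dimensions are given by Proposition~\ref{numerators} and Theorems~\ref{space curve}, \ref{acm} and~\ref{gorenstein}.
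\end{proof}

\begin{remark}
The Hilbert functions of general hyperplane sections of integral ACM curves form a fifth set, lying between $\sA_r$ and $\sI_r$. For $r\geq3$ it is not contained in $\sS_r$, by Proposition~\ref{second}. We do not know whether it equals $\sI_r$, and we do not give a numerical description of any of these sets.
\end{remark}

\end{document}
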